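# A characterization of r-nuclear operators from $L^p$ to $L^q$ for $p\le 2\le q$, and sharp symbol criteria on compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<r<1$ and $1\le p\le2\le q\le\infty$. We prove that an arbitrary operator $L^p\to L^q$ is $r$-nuclear if and only if its Hilbert numbers are $r$-summable, and that it suffices to test these numbers on multiplication operators. On compact groups we remove the dimensional losses from the symbol criteria of Delgado and Ruzhansky. For invariant operators, the Schatten condition $\sum d_\xi\|\sigma(\xi)\|_{S_r}^r<\infty$ is sufficient for all $p,q$. On Lie groups it is necessary exactly when $p\le 2\le q$. On $L^p$ with $p\ne2$ we obtain $r$-nuclearity at orders strictly below $(\dim G)/r$.

## 1. Introduction

Scalars are complex, measures are $\sigma$-finite, and $0<r\le1$. An operator $T:E\to F$ is *$r$-nuclear* if $T=\sum_k x_k'(\cdot)\,y_k$ with $\sum_k\|x_k'\|^r\|y_k\|^r<\infty$. The infimum of these sums is denoted $\nu_r(T)^r$; it is countably subadditive in $T$. We write $s_n$ for singular values (approximation numbers) on Hilbert space and $S_r$ for the Schatten class. The operator with kernel $g(x)\tilde g(y)$ is written $g\otimes\tilde g$.

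On a compact group $G$ with normalized Haar measure, a matrix symbol $\sigma$ defines an operator on trigonometric polynomials by
$$\operatorname{Op}(\sigma)f(x)=\sum_{\xi\in\widehat G}d_\xi\operatorname{Tr}\big(\xi(x)\sigma(x,\xi)\widehat f(\xi)\big),\qquad \widehat f(\xi)=\int_G f(y)\xi(y)^*dy .$$
If $G$ is a Lie group, $\Delta$ is a bi-invariant Laplacian and $\langle\xi\rangle$ is the eigenvalue of $(I-\Delta)^{1/2}$ on the coefficients of $\xi$.

### Known results

On Hilbert space the $r$-nuclear operators are exactly those in $S_r$ (Oloff [Ol]). For the general theory, which goes back to Grothendieck [Gr], see Hinrichs and Pietsch [HP].

Let $p,q<\infty$, $\tilde p=\min(p,2)$ and $\tilde q=\max(q,2)$. Delgado and Ruzhansky [DR1, Theorems 3.4 and 3.7] proved that $\operatorname{Op}(\sigma):L^p(G)\to L^q(G)$ is $r$-nuclear on a compact Lie group under either of the conditions
$$\sum_\xi d_\xi^{\,1+r(1/\tilde p-1/\tilde q)}\|\sigma(\xi)\|_{S_r}^r<\infty\qquad(\sigma\text{ diagonal and independent of }x),\tag{1}$$
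$$\sum_\xi d_\xi^{\,2+r/\tilde p}\Big\|\max_j\sum_i|\sigma(\cdot,\xi)_{ij}|\Big\|_q^r<\infty .\tag{2}$$
They also give variants of (1) for non-diagonal symbols. For $p=q$, using [Gr] and [RL], they deduce that the eigenvalues lie in $\ell^{2r/(2-r)}$, and that Lidskii's formula holds if $r\le 2/3$ or $1/r=1+|1/2-1/p|$.

Sufficient conditions of this kind were later given on manifolds [DR3] and Besov spaces [Ca]. Explicit necessary and sufficient conditions are known for invariant operators on $L^2(G)$ [DR2], and for convolutions $M(G)\to C(G)$ on abelian groups (Reinov [Re]). The characterizations for general $p,q$ in [KM] require the symbol to admit an $r$-summable rank-one decomposition, so they do not decide when one exists. I know of no earlier characterization of $r$-nuclearity, $r<1$, for general operators throughout the range $p\le2\le q$.

### New results

The *Hilbert numbers* [Ba] of $T:E\to F$ are $h_n(T)=\sup s_n(BTC)$, where $C:H\to E$ and $B:F\to H'$ are contractions and $H,H'$ are Hilbert spaces.

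For $p\le2\le q$ define $a,b\in[2,\infty]$ by
$$\frac1a=\frac12-\frac1q,\qquad \frac1b=\frac1p-\frac12 .$$
Call functions $\phi$ on $X$ and $\psi$ on $Y$ *admissible* if $\|\phi\|_a\le1$ and $\|\psi\|_b\le1$. For $T:L^p(Y)\to L^q(X)$ put
$$w_n(T)=\sup_{\phi,\psi\text{ admissible}}s_n\big(M_\phi TM_\psi:L^2(Y)\to L^2(X)\big),$$
where $M_\phi$ is multiplication by $\phi$. Hölder's inequality gives $w_n\le h_n$.

**Theorem 1.** *Let $0<r<1$ and $1\le p\le2\le q\le\infty$. For a bounded operator $T:L^p(Y)\to L^q(X)$,*
$$T\text{ is $r$-nuclear}\iff (w_n(T))\in\ell^r\iff(h_n(T))\in\ell^r .$$
*More precisely, with positive constants depending only on $r$,*
$$c_r\,\nu_r(T)^r\le\sum_n w_n(T)^r\le\sum_n h_n(T)^r\le C_r\,\nu_r(T)^r .\tag{3}$$

The new part of (3) is the first inequality; the last is standard. The restriction $r<1$ is needed. Indeed, the identity $\ell^1_M\to\ell^\infty_M$ has $\nu_1=1$, by Fourier expansion on $\mathbb Z_M$, while $w_n\ge1/n$ for $n\le M$.

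From now on $C_0=300^2$.

**Theorem 2.** *Let $G$ be a compact group, $0<r\le1$, and $A=\operatorname{Op}(\sigma)$ with $\sigma$ independent of $x$.*

*(a) For all $1\le p,q\le\infty$,*
$$\nu_r(A:L^p\to L^q)^r\le C_0\sum_\xi d_\xi\|\sigma(\xi)\|_{S_r}^r .$$

*(b) If $p\le2\le q$, then also $\sum_\xi d_\xi\|\sigma(\xi)\|_{S_r}^r\le\nu_r(A)^r$. Thus convergence of this series is necessary and sufficient for $r$-nuclearity.*

*(c) If $G$ is a Lie group of positive dimension and $r<1$, necessity fails for every other pair $(p,q)$.*

For example, when $p\le2\le q$, the operator $(I-\Delta)^{-\alpha/2}$ is $r$-nuclear $L^p\to L^q$ if and only if $\alpha r>\dim G$. On $SU(2)$ this means $\alpha>3/r$, whereas (1) requires $\alpha>3/r+1/p-1/q$. For $r=1$, part (a) can also be deduced from Grothendieck's inequality.

For general symbols, choose any orthonormal basis $(e_{\xi,j})_{j\le d_\xi}$ in each representation space. Choose any partition of the set of pairs $(\xi,j)$ into finite blocks $B$, and put
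$$N_B=\sum_{(\xi,j)\in B}d_\xi,\qquad m_B(x)=\Big(\frac1{N_B}\sum_{(\xi,j)\in B}d_\xi\,|\sigma(x,\xi)e_{\xi,j}|^2\Big)^{1/2}.$$
Here and below $|\cdot|$ is the Euclidean norm, and $\|u\|_q$ means $\|\,|u|\,\|_q$ for vector-valued $u$.

**Theorem 3.** *Let $G$ be a compact group, $0<r\le1$ and $1\le q\le\infty$. Suppose that $\Sigma:=\sum_BN_B\|m_B\|_q^r<\infty$. Then $A=\operatorname{Op}(\sigma)$ is $r$-nuclear $L^p\to L^q$ for every $1\le p\le\infty$, with $\nu_r(A)^r\le C_0\Sigma$. On each $L^p$ with $p\le q$, its nuclear trace is*
$$\operatorname{Tr}A=\sum_\xi d_\xi\int_G\operatorname{Tr}\sigma(x,\xi)\,dx .$$
*If also $q\ge2$, its eigenvalues on these spaces satisfy $\sum|\lambda_n|^r\le C_0\Sigma$ and $\sum\lambda_n=\operatorname{Tr}A$.*

With singleton blocks the hypothesis reads
$$\sum_\xi d_\xi\sum_j\|\sigma(\cdot,\xi)e_{\xi,j}\|_q^r<\infty.\tag{4}$$
Compared with (2), this removes the factor $d_\xi^{r/\tilde p}$, replaces the maximum over columns by an average, and replaces $\ell^1$ column norms by Euclidean ones.

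Outside the range $p\le2\le q$, one can go below the Schatten threshold.

**Theorem 4.** *Let $G$ be a compact Lie group of dimension $D\ge1$. Let $0<r<1$, $2<p\le\infty$, $\theta=1/r-1$, and*
$$\tau(p,r)=\frac12\Big(1+\frac1p\Big)+\sqrt{\theta^2+\frac\theta p+\frac14\Big(1-\frac1p\Big)^2}.$$
*Then $\tau(p,r)<1/r$. If a measurable symbol satisfies*
$$\|\sigma(x,\xi)\|_{\rm op}\le C\langle\xi\rangle^{-\alpha}\quad\text{with }\alpha>D\,\tau(p,r),$$
*then $\operatorname{Op}(\sigma)$ is $r$-nuclear $L^p\to L^\infty$. If $\sigma$ is independent of $x$, it is also $r$-nuclear $L^1\to L^{p'}$.*

This improves the order $D/r$ of [DR1] even on the torus. For instance, $(I-\Delta)^{-\alpha/2}$ is $\frac12$-nuclear on $L^1$ and on $L^\infty$ as soon as $\alpha>\frac{1+\sqrt5}2D$, while on $L^2$ one needs $\alpha>2D$. I do not claim that $\tau$ is optimal, and I give no characterization when $p>2$ or $q<2$.

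The proof of Theorem 1 has two parts. An extremal choice of weights produces low-rank approximations in a Hilbertian factorization norm (Section 3). A rank-$N$ kernel is then split into only $3N$ rank-one terms, with no loss depending on $N$ (Section 2). For recent work relating Hilbert numbers to approximation in the operator norm, see [Ul, Sk]; the latter also uses weighted singular values.

## 2. Splitting a kernel of rank $N$

The idea of the next lemma is Krivine's derivation of Grothendieck's inequality from a three-fold Kashin decomposition; see [Ka, Pi, KS]. We include a proof, using Szarek's volume argument [Sz].

**Lemma 5.** *Let $1\le p,q\le\infty$, $u\in L^q(X;\mathbb C^N)$ and $v\in L^{p'}(Y;\mathbb C^N)$. There are measurable $g_i,\tilde g_i$ such that, pointwise,*
$$\langle u(x),v(y)\rangle=\sum_{i=1}^{3N}g_i(x)\tilde g_i(y),\qquad |g_i|\le\frac{300\,|u|}{\sqrt{3N}},\quad|\tilde g_i|\le\frac{300\,|v|}{\sqrt{3N}} .$$
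*Hence the operator $K:L^p\to L^q$ with this kernel satisfies*
$$\nu_r(K)^r\le C_0N^{1-r}\|u\|_q^r\|v\|_{p'}^r.\tag{5}$$

*Proof.* Put $m=3N$. On $\mathbb C^m$ let $\|z\|=m^{-1/2}\|z\|_1$, so that $\|z\|\le|z|$. The mean of $\|z\|^{-2m}$ over the Euclidean sphere is the ratio of the volumes of the two unit balls, namely
$$\frac{m^m(2\pi)^m/(2m)!}{\pi^m/m!}\le2^m .$$
Averaging over the unitary group gives an orthogonal decomposition $\mathbb C^m=H_0\oplus H_1\oplus H_2$ into $N$-dimensional subspaces such that, for $i=1,2$, the mean of $\|z\|^{-6N}$ over the sphere of $H_i^\perp$ is at most $2^{m+1}\le2^{4N}$.

Let $z_0$ lie on one of these two spheres and put $\delta=\|z_0\|\le1$. The real dimension of $H_i^\perp$ is $4N$, so by the usual covering bound the cap $|z-z_0|\le\delta$ has normalized measure at least $(\delta/3)^{4N}$. On this cap $\|z\|\le2\delta$. Therefore
$$(\delta/3)^{4N}(2\delta)^{-6N}\le2^{4N},$$
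which gives $\delta\ge1/288$.

Thus, for $e\in H_0$ and $z\in H_i^\perp$, we have $|\langle z,e\rangle|\le288\,m^{-1/2}|e|\,\|z\|_1$. By Hahn–Banach, $e+H_i$ contains a vector of sup norm at most $288\,m^{-1/2}|e|$.

Fix a dense sequence in $H_i$ starting with $0$. Let $\Phi_i(e)=e+z$, where $z$ is its first member with $\|e+z\|_\infty\le300\,m^{-1/2}|e|$. The maps $\Phi_i$ are Borel, and orthogonality gives
$$\langle\Phi_1(e),\Phi_2(e')\rangle=\langle e,e'\rangle\qquad(e,e'\in H_0).$$
Identify $H_0$ with $\mathbb C^N$, and take for $g_i$ and $\tilde g_i$ the coordinates of $\Phi_1(u)$ and $\overline{\Phi_2(v)}$. Finally, $m(C_0/m)^r\le C_0N^{1-r}$, which gives (5). ∎

## 3. Extremal weights

In this section $X,Y$ are finite sets with counting measure and $p\le2\le q$. The next lemma is a two-sided change of density, in the spirit of Lewis [Le].

**Lemma 6.** *Let $K$ be a nonzero $X\times Y$ matrix, let $\omega$ be a smooth function on $(0,\infty)$ with $\omega'>0$, and let $0<\varepsilon<1$. There are admissible $\phi,\psi$ with the following property. If $s_1\ge\dots\ge s_m>0$ are the nonzero singular values of $M_\phi KM_\psi$, then*
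$$K(x,y)=\sum_{n=1}^m\frac{u_n(x)\overline{v_n(y)}}{\omega'(s_n)}$$
*for some $u=(u_n)$ and $v=(v_n)$ satisfying*
$$\max\big(\|u\|_q^2,\|v\|_{p'}^2\big)\le\frac1{1-\varepsilon}\sum_{n=1}^m s_n\omega'(s_n).$$

*Proof.* Let
$$\mathcal C=\{\mu\ge0:\|\mu\|_{\ell^{a/2}(X)}\le1\},\qquad\mathcal D=\{\eta\ge0:\|\eta\|_{\ell^{b/2}(Y)}\le1\}.$$
The exponents conjugate to $a/2$ and $b/2$ are $q/2$ and $p'/2$. Fix strictly positive $\mu_0\in\mathcal C$ and $\eta_0\in\mathcal D$. For $(\mu,\eta)$ in the compact convex set
$$\big(\varepsilon\mu_0+(1-\varepsilon)\mathcal C\big)\times\big(\varepsilon\eta_0+(1-\varepsilon)\mathcal D\big),$$
the matrix $Z=M_{\sqrt\mu}KM_{\sqrt\eta}$ has constant rank $m=\operatorname{rank}K$. So the function $\Psi(\mu,\eta)=\sum_{n\le m}\omega(s_n(Z))$ is continuous there.

Choose a maximizer $(\mu,\eta)$, and put $\phi=\sqrt\mu$, $\psi=\sqrt\eta$. These are admissible. Take a singular value decomposition $Z(x,y)=\sum_n s_ne_n(x)\overline{e_n'(y)}$ and set
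$$u_n=\sqrt{s_n\omega'(s_n)}\;e_n/\phi,\qquad v_n=\sqrt{s_n\omega'(s_n)}\;e_n'/\psi .$$
The formula for $K$ follows at once.

To estimate $u$, keep $\eta$ fixed. Let $L$ be the restriction of $KM_\psi$ to the orthogonal complement of its kernel. The operator $L^*M_\mu L$ is positive definite, with eigenvalues $s_n^2$ and eigenvectors $e_n'$. Also $\Psi=\operatorname{Tr}\omega\big((L^*M_\mu L)^{1/2}\big)$. Use the formula $d\operatorname{Tr}F(H)=\operatorname{Tr}(F'(H)\,dH)$ and the identity $Le_n'=s_ne_n/\phi$ to get
$$\frac{\partial\Psi}{\partial\mu(x)}=\sum_n\frac{\omega'(s_n)}{2s_n}|Le_n'(x)|^2=\frac12|u(x)|^2 .$$
For any $\mu_1\in\mathcal C$, the derivative of $\Psi$ towards $\varepsilon\mu_0+(1-\varepsilon)\mu_1$ is nonpositive. Hence
$$(1-\varepsilon)\sum_x\mu_1(x)|u(x)|^2\le\sum_x\mu(x)|u(x)|^2=\sum_ns_n\omega'(s_n).$$
The supremum of the left side over $\mu_1\in\mathcal C$ is $(1-\varepsilon)\|u\|_q^2$. The same argument in the variable $\eta$ bounds $v$. ∎

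Define
$$\gamma(K)=\inf\big\{\|u\|_q\|v\|_{p'}:K(x,y)=\langle u(x),v(y)\rangle\big\},$$
where $u,v$ take values in a Hilbert space. This quantity satisfies the triangle inequality. To see this, normalize two factorizations so that $\|u\|_q=\|v\|_{p'}$ in each, take their direct sum, and use the triangle inequality in $\ell^{q/2}$ and $\ell^{p'/2}$.

Given a factorization, project the vectors $u(x)$ onto the span of the $v(y)$. Then project the $v(y)$ onto the span of the new $u(x)$. The kernel is unchanged and no norm increases. Both families now span the same space, so its dimension is $\operatorname{rank}K$. Thus (5) gives
$$\nu_r(K)^r\le C_0(\operatorname{rank}K)^{1-r}\gamma(K)^r.\tag{6}$$

**Proposition 7.** *For $t>0$ let $N(t)=\sum_n\frac{w_n(K)}{w_n(K)+t}$. There is a decomposition $K=F_t+R_t$ with*
$$\operatorname{rank}F_t\le2N(t),\qquad\gamma(R_t)\le4tN(t),$$
*and with $F_t=0$ if $t\ge w_1(K)$.*

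*Proof.* Apply Lemma 6 with $\omega(s)=\log(1+s/t)$ and $\varepsilon=1/2$. Since $s_n\le w_n(K)$,
$$K(x,y)=\sum_n(s_n+t)u_n(x)\overline{v_n(y)},\qquad\|u\|_q^2,\ \|v\|_{p'}^2\le2\sum_n\frac{s_n}{s_n+t}\le2N(t).$$
Let $F_t$ consist of the terms with $s_n>t$. Each has $s_n/(s_n+t)>1/2$, so there are at most $2N(t)$ of them, and none if $t\ge w_1(K)$. The remaining coefficients $s_n+t$ are at most $2t$, which gives the bound on $\gamma(R_t)$. ∎

## 4. Proof of Theorem 1

**The first inequality of (3) for matrices.** Let $K\neq0$ be as in Section 3. Put $t_j=2^{-j}w_1(K)$ for $j\ge0$, and
$$K_j=F_{t_j}-F_{t_{j-1}}=R_{t_{j-1}}-R_{t_j}\qquad(j\ge1).$$
We have $F_{t_0}=0$. Also $R_t\to0$ as $t\to0$, because $N(t)\le\operatorname{rank}K$. Thus $K=\sum_{j\ge1}K_j$. Since $N$ is decreasing,
$$\operatorname{rank}K_j\le4N(t_j),\qquad\gamma(K_j)\le12\,t_jN(t_j).$$
By (6), $\nu_r(K_j)^r\le12C_0\,t_j^rN(t_j)$.

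For $w>0$, splitting according to whether $t_j\le w$ gives
$$\sum_jt_j^r\frac w{w+t_j}\le\Big(\frac1{1-2^{-r}}+\frac1{1-2^{r-1}}\Big)w^r .$$
This is where $r<1$ is used. Summing over $w=w_n(K)$ yields
$$\nu_r(K)^r\le C_r'\sum_nw_n(K)^r.\tag{7}$$

**General measure spaces.** Assume $\sum w_n(T)^r<\infty$ and fix $\Lambda>C_r'\sum w_n(T)^r$.

Let $\iota$ range over pairs of finite families of disjoint sets of finite positive measure, one family in $X$ and one in $Y$. Direct these pairs by inclusion of the spans of the indicator functions. Let $E_\iota,E_\iota'$ be the corresponding averaging projections, and put $T_\iota=E_\iota TE_\iota'$.

After normalizing the indicators, $T_\iota$ is given by a matrix $K_\iota$ from a finite $\ell^p$ space to a finite $\ell^q$ space. Admissible weights for $K_\iota$ correspond to admissible step functions, and multiplication by these commutes with the projections. Hence $w_n(K_\iota)\le w_n(T)$. By (7),
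$$T_\iota=\sum_k\kappa_k^\iota\,g_k^\iota\otimes\tilde g_k^\iota,\qquad\|g_k^\iota\|_q,\|\tilde g_k^\iota\|_{p'}\le1,\qquad\sum_k(\kappa_k^\iota)^r\le\Lambda ,$$
with $\kappa_1^\iota\ge\kappa_2^\iota\ge\dots\ge0$. In particular $\kappa_k^\iota\le(\Lambda/k)^{1/r}$, a summable bound independent of $\iota$.

As $q,p'\ge2$, the unit balls of $L^q$ and $L^{p'}$ are weak\* compact. Pass to a subnet along which, for every $k$, we have $\kappa_k^\iota\to\kappa_k$ and weak\* convergence $g_k^\iota\to g_k$, $\tilde g_k^\iota\to\tilde g_k$. Then $\sum\kappa_k^r\le\Lambda$.

For integrable simple functions $f,f_1$, eventually $\int(T_\iota f)f_1=\int(Tf)f_1$. The uniform summable bound lets us pass to the limit term by term:
$$\int(Tf)f_1=\sum_k\kappa_k\int g_kf_1\int\tilde g_kf .$$
Such functions are dense in $L^p$ and $L^{q'}$. So $T=\sum\kappa_k\,g_k\otimes\tilde g_k$ and $\nu_r(T)^r\le\Lambda$.

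**The last inequality of (3)** (compare [HP, §7]). Write $T$ as a sum of rank-one operators with norms $\kappa_1\ge\kappa_2\ge\cdots$. For contractions $B,C$ as in the definition of $h_n$, the operator $BTC$ is the sum of an operator of rank less than $m$ and one of trace norm at most $\sum_{k\ge m}\kappa_k$. Hence $h_{2m-1}(T)\le m^{-1}\sum_{k\ge m}\kappa_k$. Taking $m=2^j$,
$$\sum_nh_n(T)^r\le2\sum_{j\ge0}2^{j(1-r)}\sum_{i\ge j}(2^i\kappa_{2^i})^r\le C\sum_{i\ge0}2^i\kappa_{2^i}^r\le2C\sum_k\kappa_k^r ,$$
with $C$ depending only on $r$. ∎

## 5. Proofs of Theorem 3 and Theorem 2(a), (b)

**Theorem 3.** For each block define $\mathbb C^{N_B}$-valued functions
$$u_B(x)=\big(\sqrt{d_\xi}\,\xi(x)\sigma(x,\xi)e_{\xi,j}\big)_{(\xi,j)\in B},\qquad v_B(y)=\big(\sqrt{d_\xi}\,\xi(y)e_{\xi,j}\big)_{(\xi,j)\in B}.$$
By unitarity, $|u_B|=\sqrt{N_B}\,m_B$ and $|v_B|=\sqrt{N_B}$. Let $A_B$ have kernel $\langle u_B(x),v_B(y)\rangle$. Since
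$$\operatorname{Tr}\big(\xi(x)\sigma(x,\xi)\xi(y)^*\big)=\sum_j\langle\xi(x)\sigma(x,\xi)e_{\xi,j},\xi(y)e_{\xi,j}\rangle,$$
we have $A=\sum_BA_B$ on trigonometric polynomials. Lemma 5 gives
$$\nu_r(A_B:L^1\to L^q)^r\le C_0N_B\|m_B\|_q^r .$$
Summing over $B$ and restricting to $L^p\subset L^1$ proves the first assertion.

For $p\le q$, the same rank-one representation is nuclear on $L^p$. The nuclear trace is well defined there because $L^p$ has the approximation property. The identity in Lemma 5 holds pointwise, in particular on the diagonal, so
$$\operatorname{Tr}A=\sum_B\int_G\langle u_B(x),v_B(x)\rangle\,dx=\sum_{\xi,j}d_\xi\int_G\langle\sigma(x,\xi)e_{\xi,j},e_{\xi,j}\rangle\,dx .$$
The last series converges absolutely. Indeed, by Cauchy–Schwarz it is dominated by $\sum_BN_B\|m_B\|_q$, which is finite since $\Sigma<\infty$ and $r\le1$.

Now let $q\ge2$. A generalized eigenvector of $A$ on $L^1$ for a nonzero eigenvalue lies in the range of $A$, hence in $L^q$. So the nonzero eigenvalues and their algebraic multiplicities are the same on all $L^p$ with $p\le q$, including $L^2$. The trace is also the same. On $L^2$ we have $\|A\|_{S_r}^r\le\nu_r(A)^r\le C_0\Sigma$, by subadditivity of $\|\cdot\|_{S_r}^r$. Weyl's inequality and Lidskii's theorem complete the proof. ∎

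**Theorem 2(a).** Use singleton blocks, and let $(e_{\xi,j})_j$ be an eigenbasis of $\sigma(\xi)^*\sigma(\xi)$. Then $|\sigma(\xi)e_{\xi,j}|$ runs through the singular values of $\sigma(\xi)$, so $\Sigma=\sum d_\xi\|\sigma(\xi)\|_{S_r}^r$. ∎

**Theorem 2(b).** The inclusions $L^2\subset L^p$ and $L^q\subset L^2$ are contractions. Hence $\|A\|_{S_r(L^2)}\le\nu_r(A:L^p\to L^q)$. By Peter–Weyl, the singular values of $A$ on $L^2$ are those of the matrices $\sigma(\xi)$, each repeated $d_\xi$ times. ∎

## 6. Proofs of Theorem 4 and Theorem 2(c)

Fix $2<p\le\infty$ and $0<r<1$, and let
$$\Pi(\beta)=\beta^2-(1+2\theta+1/p)\beta+\theta+1/p .$$
We have $\Pi(1/p)=\theta(1-2/p)>0$ and $\Pi(1/2)=1/(2p)-1/4<0$. So the smaller root $\beta_*$ lies in $(1/p,1/2)$. The quadratic formula gives
$$\tau(p,r)=1/r+1/p-\beta_*<1/r .\tag{8}$$

For a seminorm $\rho$ on $\mathbb C^M$ let
$$[\rho]=\inf\Big\{\sum_i\|z_i\|_{p'}^r:\ \rho(c)\le\sum_i|\langle c,z_i\rangle|\text{ for all }c\Big\},$$
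the infimum being over finite families. This quantity is monotone, subadditive and $r$-homogeneous in $\rho$. It also satisfies $[\rho\circ S]\le\|S\|_{p\to p}^r[\rho]$ for linear maps $S$, and $[\|\cdot\|_1]\le M$.

**Lemma 8.** *For $0<\beta<\beta_*$, the Euclidean norm on $\mathbb C^M$ satisfies*
$$[\|\cdot\|_2]\le C_{p,r,\beta}\,M^{1-r\beta}\log(2M).$$

*Proof. Step 1: the sup norm.* Let $Q(M)=[\|\cdot\|_\infty]$ on $\mathbb C^M$. We show that $Q(M)\le CM^{1-r\beta}$. We use, recursively, the polynomial incidence matrices familiar from compressed sensing [De].

Let $M$ be large. Choose a prime $P$ with $M^\beta\le P\le2M^\beta<M$, and put $k=\lceil1/\beta\rceil$, so that $P^k\ge M$. Label the $M$ coordinates by distinct polynomials $x$ over $\mathbb F_P$ of degree less than $k$, drawn from only $\lceil M/P\rceil$ cosets of the constants. For $l\in\mathbb F_P$ define $S_l:\mathbb C^M\to\mathbb C^P$ by
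$$(S_lc)(z)=\sum_{x:\,x(l)=z}c_x .$$
For fixed $l$ these sums are disjoint, and each has at most $2M/P$ terms. So $\|S_l\|_{p\to p}\le(2M/P)^{1/p'}$.

Distinct labels agree at fewer than $k$ points. Therefore $P^{-1}\sum_l(S_lc)(x(l))$ differs from $c_x$ by at most $(k/P)\|c\|_1$, and
$$\|c\|_\infty\le\frac1P\sum_l\|S_lc\|_\infty+\frac kP\|c\|_1 .$$
It follows that
$$Q(M)\le P^{1-r}(2M/P)^{r/p'}Q(P)+k^rMP^{-r}.$$
Put $\widetilde Q(M)=Q(M)/M^{1-r\beta}$. Since
$$\beta(1-r)+r(1-\beta)/p'-(1-\beta)(1-r\beta)=-r\,\Pi(\beta),$$
we obtain
$$\widetilde Q(M)\le CM^{-r\Pi(\beta)}\widetilde Q(P)+k^r .$$
As $\Pi(\beta)>0$, the coefficient of $\widetilde Q(P)$ is at most $1/2$ for large $M$. By induction $\widetilde Q$ is bounded.

*Step 2: the Euclidean norm.* By adding coordinates we may assume $M=2^m$. Let $c_k^*$ be the $k$-th largest of the numbers $|c_x|$. Then
$$\|c\|_2\le\sum_{k=1,2,4,\dots,M}\sqrt k\,c_k^* .\tag{9}$$
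The terms with $16k>M$ sum to at most $CM^{-1/2}\|c\|_1$. They contribute at most $CM^{1-r/2}\le CM^{1-r\beta}$ to $[\|\cdot\|_2]$.

Let $16k\le M$. Take a uniformly random partition of the coordinates into $16k$ cells of equal size, and reveal the cells of the elements of a fixed $k$-set one at a time. Occupied cells have fewer free places than empty ones. So each element falls into an occupied cell with conditional probability at most $1/16$. The probability that the set meets fewer than $k/2$ cells is therefore at most $2^k16^{-k/2}=2^{-k}$.

Take $m+1$ independent partitions. Since $M^k2^{-k(m+1)}<1$, they can be chosen so that every $k$-set meets at least $k/2$ cells of one of them. Applying this to the $k$ largest coordinates of $c$ gives
$$\sqrt k\,c_k^*\le\rho_k(c):=\frac2{\sqrt k}\sum_I\|c|_I\|_\infty ,$$
where $I$ runs over the cells of all $m+1$ partitions. By Step 1,
$$[\rho_k]\le C(m+1)k^{1-r/2}Q\Big(\frac M{16k}\Big)\le C(m+1)M^{1-r\beta}k^{-r(1/2-\beta)} .$$
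Since $\beta<1/2$, we can sum over dyadic $k$ in (9). ∎

**Proof of Theorem 4.** We use three standard facts.

* Weyl's law: $\sum_{\langle\xi\rangle\le R}d_\xi^2\asymp R^D$ for $R\ge1$.
* For $\chi\in C_c^\infty(\mathbb R)$, the operators $\chi(-R^{-2}\Delta)$ are bounded on $L^p(G)$, $1\le p\le\infty$, uniformly in $R\ge1$ [BGT, §2].
* A contraction from a subspace of a Banach space into $L^\infty(G)$ extends to a contraction on the whole space.

By (8), choose $0<\beta<\beta_*$ with $\epsilon:=\alpha-D(1/r+1/p-\beta)>0$. For $R=1,2,4,\dots$ let $A_R$ have symbol $\sigma\cdot1_{R\le\langle\xi\rangle<2R}$. Cauchy–Schwarz, Plancherel and Weyl's law give
$$\|A_Rg\|_\infty\le CR^{D/2-\alpha}\|g\|_2 .\tag{10}$$
Let $V_R=\chi(-R^{-2}\Delta)$, where $\chi=1$ on $[0,4]$ and $\operatorname{supp}\chi\subset(-1,9)$. Then $A_R=A_RV_R$, and every $g=V_Rf$ satisfies $\|\nabla g\|_2\le3R\|g\|_2$.

For small $\delta>0$, cover $G$ by balls of radius $\delta/R$ centred at a maximal $(\delta/R)$-separated set. Their overlap is bounded in terms of $G$ alone, and they have a common measure $v$. Let $M$ be their number, and let $Sg\in\mathbb C^M$ list the means of $g$ over them. For $g=V_Rf$, Poincaré's inequality on each ball gives
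$$\|g\|_2^2\le v\|Sg\|_2^2+C_G(\delta/R)^2\|\nabla g\|_2^2\le v\|Sg\|_2^2+9C_G\delta^2\|g\|_2^2 .$$
Fix $\delta$ with $9C_G\delta^2\le1/2$. Then $M\asymp v^{-1}\asymp R^D$. Using (10) for the first estimate below, and Hölder's inequality with bounded overlap for the second, we get
$$\|A_Rf\|_\infty\le CR^{-\alpha}\|SV_Rf\|_2,\qquad\|SV_R:L^p\to\ell^p_M\|\le CR^{D/p}.$$

Lemma 8 now gives finitely many functions $\tilde g_i$ with
$$\|A_Rf\|_\infty\le\sum_i\Big|\int f\tilde g_i\Big|,\qquad\sum_i\|\tilde g_i\|_{p'}^r\le CR^{-r\epsilon}\log(2R).$$
They are trigonometric polynomials, because the functionals factor through $V_R$.

The map $(\int f\tilde g_i)_i\mapsto A_Rf$ is thus a well-defined contraction from a subspace of a finite $\ell^1$ space into $L^\infty$. Extend it, and let $g_i$ be the images of the unit vectors. Then $A_R=\sum g_i\otimes\tilde g_i$ with $\|g_i\|_\infty\le1$. Summing over dyadic $R$ shows that $\operatorname{Op}(\sigma):L^p\to L^\infty$ is $r$-nuclear.

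If $\sigma$ is independent of $x$, the adjoint operator has symbol $\sigma(\xi)^*$, which satisfies the same bound. Apply the construction to it and take adjoints term by term. This gives an $r$-nuclear representation of $\operatorname{Op}(\sigma):L^1\to L^{p'}$. ∎

**Proof of Theorem 2(c).** Let $A=(I-\Delta)^{-\alpha/2}$. If $p>2$, choose $D\tau(p,r)<\alpha<D/r$. Then $A$ is $r$-nuclear from $L^p$ to $L^\infty\subset L^q$. If $q<2$, choose $D\tau(q',r)<\alpha<D/r$. Then $A$ is $r$-nuclear from $L^1\supset L^p$ to $L^q$. In both cases, by Weyl's law,
$$\sum_\xi d_\xi\|\sigma(\xi)\|_{S_r}^r=\sum_\xi d_\xi^2\langle\xi\rangle^{-\alpha r}=\infty.\qquad∎$$

## 7. A by-product: Schur multipliers of $S_r$

In Theorem 1 the supremum over weights is taken separately for each $n$. For $\ell^1\to\ell^\infty$, moving it outside the sum gives the quasi-norm of Schur multipliers of $S_r$. Aleksandrov and Peller [AP] gave sufficient tensor-product conditions for this class and showed that it is larger than the $r$-tensor product of $\ell^\infty$ spaces. Lemma 6 gives an exact description, analogous to Grothendieck's for $r=1$.

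**Corollary 9.** *Let $0<r<1$. The Schur multiplier quasi-norm $\mathfrak m$ of a matrix $(K(x,y))_{x,y\in\mathbb N}$ on $S_r$ equals $\inf\|d\|_{r/(1-r)}$, taken over all representations*
$$K(x,y)=\sum_nd_nu_n(x)\overline{v_n(y)},\qquad\sum_n|u_n(x)|^2\le1,\quad\sum_n|v_n(y)|^2\le1 .$$

*Proof.* By the Schmidt expansion and subadditivity of $\|\cdot\|_{S_r}^r$, it suffices to test the multiplier on rank-one matrices. So $\mathfrak m=\sup\|M_\phi KM_\psi\|_{S_r}$ over $\|\phi\|_2,\|\psi\|_2\le1$. A representation as above gives $M_\phi KM_\psi=UM_dV^*$ with $\|U\|_{S_2},\|V\|_{S_2}\le1$. Hölder's inequality yields $\mathfrak m\le\|d\|_{r/(1-r)}$.

Conversely, suppose $0<\mathfrak m<\infty$. Apply Lemma 6 to a finite corner of $K$, with $p=1$, $q=\infty$ and $\omega(s)=s^r/r$. Put $s=\sum s_n^r\le\mathfrak m^r$. After normalizing $u$ and $v$, we obtain a representation of the corner with nonincreasing coefficients
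$$d_n=\frac{s\,s_n^{1-r}}{1-\varepsilon},\qquad\|d\|_{r/(1-r)}=\frac{s^{1/r}}{1-\varepsilon}\le\frac{\mathfrak m}{1-\varepsilon}.$$
Let the corners increase and $\varepsilon\to0$, and pass to a subsequence along which all $d_n$, $u_n(x)$ and $v_n(y)$ converge. For $\varepsilon\le1/2$, the tail of the series from index $n$ is at most $d_n\le2\mathfrak m\,n^{1-1/r}$. So the limit is a representation of $K$, and it has $\|d\|_{r/(1-r)}\le\mathfrak m$. ∎
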